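# Existence of optimal contracts under continuous-time moral hazard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the continuous-time principal–agent problem with hidden drift has an optimal contract in the weak formulation, with an ordinary (not measure-valued) action for the agent. The coefficients may be path-dependent and merely measurable, and payments may be constrained. The principal's payoff must be coercive. We assume no convexity, no bound on the contract's sensitivity, and no regularity of a value function. The weak formulation cannot be avoided: for an agent with square-root utility and a risk-neutral principal, we give a model in which no function of the output path is an optimal contract. The main step is to show that extreme occupation measures of the principal's degenerate control problem are not randomised.

## 1. Introduction

Kharroubi, Lim and Mastrolia [KLM] study a regulator who taxes the harvester of a renewable resource. They construct ε-optimal taxes and note that an optimal one might not exist. This is an instance of a general problem. The reduction of Sannikov [S] and Cvitanić, Possamaï and Touzi [CPT] turns contract design into a control problem that is degenerate and non-convex, with an unbounded control in the volatility. Does this problem have a solution?

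### The model

Let Ω be the space of continuous paths $[0,T]\to\mathbb R^d$ starting at 0, with Wiener measure $\mathbb W$. Let $S$ be the space of stopped paths $(t,\omega_{\cdot\wedge t})$. The action set $A$ is a compact metric space. We assume:

* **(A1)** The functions $b:S\times A\to\mathbb R^d$ and $k,f,r:S\times A\to\mathbb R$ are Borel, and continuous in $a$. Both $b$ and $k$ are bounded, and $\sup_a(|f|+|r|)\in L^4(dt\otimes\mathbb W)$.
* **(A2)** The function $G:\Omega\times\mathbb R\to[-\infty,\infty)$ is Borel, and upper semicontinuous in $y$. It satisfies $G(\omega,y)\le G_0(\omega)-y^2/C$ for some $G_0\in L^2(\mathbb W)$ and $C>0$.

A *contract* consists of:

* a filtered probability space satisfying the usual conditions, with a Brownian motion $B$ under $\mathbb P$;
* an $\mathcal F_T$-measurable variable ξ, which is the payment in units of the agent's utility;
* a predictable $A$-valued recommended action α.

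An action α induces the measure $\mathbb P^\alpha=\mathcal E(\int b_t(\alpha_t)\cdot dB_t)_T\,\mathbb P$, under which $W^\alpha=B-\int b_t(\alpha_t)dt$ is a Brownian motion. The agent and the principal receive, respectively,
$$U(\alpha)=\mathbb E^\alpha\Big[e^{-\int_0^Tk_t(\alpha_t)dt}\xi+\int_0^Te^{-\int_0^tk_s(\alpha_s)ds}f_t(\alpha_t)dt\Big],\qquad J=\mathbb E^\alpha\Big[\int_0^Tr_t(\alpha_t)dt+G(B,\xi)\Big].$$
The contract is *admissible* if $\xi\in L^2(\mathbb P^\alpha)$, the action α maximises $U$ over all predictable actions, and $U(\alpha)\ge R$. It is *classical* if the filtration is the augmented filtration of $B$. Allowing other filtrations is the usual weak formulation of stochastic control.

The output may be any adapted functional of $B$. Payment constraints are encoded by $G=-\infty$. For example, (A2) holds for a risk-neutral principal with square-integrable revenue if payments are nonnegative and the agent's utility is continuous and increasing with $0\le u(x)\le C(1+\sqrt x)$.

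Write
$$h=f-ky+b\cdot z,\qquad H=\max_a h,\qquad c=ky-f .$$

### Results

**Theorem 1.** *Assume (A1) and (A2), and that some admissible contract has $J>-\infty$. Then an optimal admissible contract exists. It can be taken of the form $\xi=Y_T$, where*
$$Y_t=y_0+\int_0^tc_s(Y_s,\alpha_s)\,ds+\int_0^tZ_s\cdot dW^\alpha_s+N_t .\tag{1}$$
*Here $N$ is a centred square-integrable martingale orthogonal to $W^\alpha$, and $(Z_t,\alpha_t)$ is a Borel function of $(t,B_{\cdot\wedge t},Y_{t-})$.*

**Theorem 2.** *There is a model satisfying (A1) and (A2) with the following properties. It has $d=1$, constant coefficients, three actions, a risk-neutral principal, and an agent with utility $\sqrt x$ for payments $x\in[0,1]$. For every $T>0$, classical contracts approach the optimal value of Theorem 1, but none attains it.*

Section 6 returns to the model of [KLM].

### Previous work

The best general existence theorem I know is due to Kršek and Possamaï [KP]. They enlarge the model: the agent uses measure-valued controls, and the Brownian motion is replaced by a martingale measure. Under tightness conditions, and with very general constraints, they obtain an optimum of this relaxed problem. The standard way to recover ordinary controls from relaxed ones is a Filippov-type convexity condition [HL, KS2]. In contracting problems this condition generally fails, because a mixture of two sensitivities $Z$ produces a covariance and an average action that no single sensitivity produces.

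Without relaxation, existence is known under special structure:

* exponential utilities or a risk-neutral agent [HM, HT];
* quadratic effort costs [CWZ];
* one state variable [PT, BDV];
* a sufficiently smooth value function [CPT].

For a class of separable costs, Qian and Qiao [QQ] prove Sobolev regularity of the value function. Theorem 1 needs neither special structure nor relaxation.

Non-existence examples of other kinds appear in [HT], for a non-concave and non-coercive payoff, and in [SZZ], for absolutely continuous payments. Control problems with weak but no strong optimisers are known [WZ]. Theorem 2 shows that a contracting problem with strictly concave utility can force this behaviour.

We treat one agent, drift control and a terminal payment. We do not claim that the classical and weak values agree in every model.

**Method.** We formulate a linear programme over occupation measures, as in [KS1, KS2], and choose an extreme maximiser. Extreme occupation measures are known to be non-randomised for non-degenerate diffusions with drift control [B]. Section 3 proves this in our degenerate, path-dependent setting. It borrows the smoothing used in superposition principles [F] and the $H^{-1}$ method for porous medium equations.

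## 2. A linear programme

The first lemma is the standard reduction [S, CPT].

**Lemma 3.** *Let $\xi\in L^2(\mathbb P^\alpha)$. Then $\xi=Y_T$ for a process of the form (1) with $Z$ square-integrable. In any such representation $y_0=U(\alpha)$. The action α is optimal for the agent if and only if $h(Y,Z,\alpha)=H(Y,Z)$ almost everywhere.*

*Proof.* Take for $Y$ the agent's continuation utility under α, and apply the Kunita–Watanabe decomposition. For any action α′, the density $d\mathbb P^{\alpha'}/d\mathbb P^\alpha$ has all moments, and $N$ remains a martingale under $\mathbb P^{\alpha'}$. Itô's formula gives
$$U(\alpha')-y_0=\mathbb E^{\alpha'}\int_0^Te^{-\int_0^tk_s(\alpha'_s)ds}\big(h_t(Y_t,Z_t,\alpha'_t)-h_t(Y_t,Z_t,\alpha_t)\big)dt .$$
The claims follow on taking $\alpha'=\alpha$, and then a measurable maximiser of $h$. ∎

Enumerate the $\mathbb R^d$-valued polynomials with rational coefficients as $(e_k)$. Put $\vartheta_k=\int_0^te_k\cdot d\omega \bmod 2\pi$, the integral being defined by parts. The map $(t,\omega)\mapsto(t,\vartheta)$ is a continuous injection of $S$ into the compact space $\hat S=[0,T]\times\mathbb T^{\mathbb N}$. We identify $S$ with its image as a Borel space, and Ω with the slice $t=T$ of $S$.

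Let ζ be a smooth function of $t$ and finitely many $\vartheta_k$. Itô's formula reads $d\zeta=\dot\zeta\,dt+\nabla\zeta\cdot dB$, with $\dot\zeta$ and $\nabla\zeta$ continuous on $\hat S$. For $\varphi=\zeta\,\psi(y)$ with $\psi\in C_c^\infty$, set
$$L\varphi=(\dot\zeta+b\cdot\nabla\zeta)\psi+(c\,\zeta+z\cdot\nabla\zeta)\psi'+\tfrac12|z|^2\zeta\psi''.$$

A *feasible point* $(y_0,\nu,\kappa,\mu)$ consists of a number $y_0\ge R$ and three finite positive measures: $\nu(dt,d\omega,dy,dz,da)$ on $S\times\mathbb R\times\mathbb R^d\times A$, κ on $\hat S\times\mathbb R$, and μ on $\Omega\times\mathbb R$. We require that ν is carried by $\{h=H\}$, that $\int(y^2+|z|^2+c^2)d\nu+\int y^2d\mu<\infty$, and that for all such φ
$$\int\varphi\,d\mu-\varphi(0,0,y_0)=\int L\varphi\,d\nu+\frac12\int\varphi_{yy}\,d\kappa.\tag{2}$$
By truncation, (2) also holds for $\psi=1,y,y^2$. The *value* of the point is $\int r\,d\nu+\int G\,d\mu$.

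Every admissible contract gives a feasible point of value $J$. Indeed, under $\mathbb P^\alpha$ let ν be the occupation measure of $(t,B,Y,Z,\alpha)$ and μ the law of $(B,Y_T)$. Set $Y_{0-}=y_0$ and define κ by
$$\int\Phi\,d\kappa=\mathbb E^\alpha\Big[\int_0^T\Phi_t(Y_t)\,d[N^c]_t+\sum_{t\le T}(\Delta Y_t)^2\int_0^12(1-s)\Phi_t(Y_{t-}+s\Delta Y_t)\,ds\Big].\tag{3}$$
Then (2) is Itô's formula.

We call $(t,\omega,y)$ the *state*. A bar denotes conditional expectation under ν given the state.

**Lemma 4.** *For each feasible point there is a filtered probability space carrying a continuous process $B$ and a càdlàg process $Y$ such that:*

1. *$W=B-\int\bar b\,dt$ is a Brownian motion, and $Y=y_0+\int\bar c\,dt+\int\bar z\cdot dW+N$, where $N$ is a centred square-integrable martingale orthogonal to $W$.*
2. *The occupation measure of $(t,B,Y)$ is the state marginal of ν, and $(B,Y_T)$ has law μ.*
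3. *For every bounded Borel function ζ on $\hat S$,*
$$\int\zeta\,d\kappa+\int\zeta\,|z-\bar z|^2d\nu=\mathbb E\int_{[0,T]}\zeta_t\,d[N]_t.\tag{4}$$

*Proof.* We use the stationary existence theorem of Kurtz and Stockbridge ([KS1]; restated with a corrected proof in [KS2, §1.2]). It concerns two controlled operators $\mathsf A,\mathsf B$ on Polish state and control spaces, under the following hypotheses:

* Their common domain is an algebra of bounded continuous functions that contains 1 and separates points, and $\mathsf A1=\mathsf B1=0$.
* Countably many test functions determine the martingale problem.
* For each fixed control they are pre-generators, as diffusion generators are.
* $\mathsf A\varphi$ and $\mathsf B\varphi$ are continuous and bounded by $C_\varphi\Psi$, for a fixed continuous $\Psi\geq1$.

Suppose a probability $\pi_0$ and a finite measure $\pi_1$ integrate Ψ and satisfy $\int\mathsf A\varphi\,d\pi_0+\int\mathsf B\varphi\,d\pi_1=0$ for all φ. The theorem gives a stationary process $\mathsf X$ with the state marginal of $\pi_0$, and an adapted random measure $\mathsf G$ whose mean is the state marginal of $\pi_1$ times $dt$, such that
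$$\varphi(\mathsf X_t)-\int_0^t\mathsf A\varphi(\mathsf X_s)ds-\int_{s\le t}\mathsf B\varphi(x)\,\mathsf G(dx,ds)$$
is a martingale. Here controls are averaged with respect to their conditional laws given the state.

We put time on a circle of length $T+3$, extend the $e_k$ smoothly, and use the state $(t,\vartheta,y)$. The domain is spanned by the products $\zeta\psi$ with $\psi\in C_c^\infty$ or $\psi=1$. Take $\mathsf B=\frac12\partial_y^2$. A control is either a triple $(b,c,z)$, with $\mathsf A=L$, or a velocity $(v,c)\in[-\pi,\pi]^{\mathbb N}\times\mathbb R$, with $\mathsf A=\partial_t+v\cdot\partial_\vartheta+c\,\partial_y$. The hypotheses hold with $\Psi=1+|b|+|c|+|z|^2$.

Extend ν around the circle by three phases of unit length: rest with law μ, move at constant velocity to $(0,y_0)$, and rest there. Let $\pi_0$ and $\pi_1$ be this extension and κ, each divided by $T+3$. Identity (2) is the required condition.

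The time coordinate of $\mathsf X$ turns at unit speed. Condition on its initial value lying in the last phase, and start the clock when it reaches 0. The initial phase is a function of $\mathsf X_s$ for each $s$. By stationarity, the occupation measure of the resulting cycle is therefore the prescribed one.

The operator $\mathsf B$ kills functions of $(t,\vartheta)$. So on $[0,T]$ the $\vartheta_k$ lift to continuous semimartingales with drifts $e_k\cdot\bar b$ and covariation rates $e_k\cdot e_l$. Let $B$ consist of the lifts for which $e_k$ is a coordinate vector. Then $W$ is a Brownian motion and $\vartheta_k=\int e_k\cdot dB \bmod 2\pi$.

By truncation we may also use the test functions $\zeta y$, which $\mathsf B$ kills. They give the decomposition of $Y$. In the resting phases $Y$ is a square-integrable martingale with constant law, so it is constant. This proves (1) and (2) of the lemma. For (4), compare Itô's formula for $\zeta Y^2$ with identity (2) for $\psi=y^2$. ∎

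By Girsanov's theorem, the $S$-marginal of ν is $m_t\,dt\,d\mathbb W$ and the Ω-marginal of μ is $m_T\mathbb W$. Here $m$ is a continuous positive martingale whose moments are bounded in terms of $\sup|b|$ and $T$. The usual backward Gronwall estimate for $\mathbb EY_t^2$, together with (4), gives
$$y_0^2+\int(y^2+|z|^2)\,d\nu+\kappa(\hat S\times\mathbb R)\le C\Big(1+\int y^2d\mu\Big).\tag{5}$$

A *perturbation* of a feasible point is a triple of Borel functions $(\gamma,\gamma_\kappa,\gamma_\mu)$, bounded by 1 in absolute value, such that for all test functions φ
$$\int\varphi\,\gamma_\mu\,d\mu=\int L\varphi\;\gamma\,d\nu+\frac12\int\varphi_{yy}\,\gamma_\kappa\,d\kappa.\tag{6}$$
Call the point *rigid* if every perturbation has $\gamma=0$ ν-almost everywhere.

**Lemma 5.** *There is a maximiser of the value such that every maximiser with the same $(y_0,\nu)$ is rigid.*

*Proof.* Consider a sequence of feasible points with values bounded below. By (A2), the quantities in (5) are bounded. Along a subsequence, $y_0^j$ converges and $\nu^j,\mu^j$ converge weakly.

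The marginal densities $m^j$ are bounded in $L^2$. By standard facts on Young measures [Ba], convergence therefore extends to uniformly integrable integrands that are Borel in $(t,\omega)$ and continuous in the other variables. For the same reason, $\limsup\int G\,d\mu^j\le\int G\,d\mu$. This handles $r$, the function $\min(1,H-h)$, and every term of $L\varphi$ except the quadratic one.

Take a vague limit of $\kappa^j+|z|^2\nu^j$ on $\hat S\times\mathbb R$. By lower semicontinuity it dominates the state marginal of $|z|^2\nu$. Let κ be the difference. The limit point is then feasible, and its value is at least the upper limit of the values.

Hence a maximiser exists. Fix its $y_0$. The measures ν of maximisers with this $y_0$ form a compact convex set, and we choose an extreme point of it. Given a perturbation, multiply the three measures by $1\pm\gamma$, $1\pm\gamma_\kappa$ and $1\pm\gamma_\mu$. This gives two feasible points whose average value is maximal. Both are therefore maximisers, and extremality gives $\gamma\nu=0$. ∎

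## 3. Rigid points do not randomise the sensitivity

**Proposition 6.** *At a rigid feasible point, $z=\bar z$ ν-almost everywhere.*

The idea is that randomising $z$ makes $Y$ diffuse even conditionally on $B$. We split the conditional law of $Y$ into two populations that use slightly different mixtures of $z$. The diffusion keeps the populations overlapping, and their difference is a nonzero perturbation.

Suppose the proposition fails. For a suitable coordinate $i$ and a large $y_*$, the function
$$\theta=\tfrac12\mathbf 1_{|y|\le y_*}\Big(\operatorname{sgn}(z^i-\bar z^i)-\overline{\operatorname{sgn}(z^i-\bar z^i)}\Big)$$
satisfies $|\theta|\le1$, $\bar\theta=0$ and $\int\theta z^i\,d\nu>0$.

### Step 1. The conditional law of Y

We work on Wiener space. Write $u=(y,z,a)$ and $\nu=dt\,\mathbb W(d\omega)\,\nu_t(du)$. Let $\nu_t[\phi]$ denote the $y$-marginal of $\phi\,\nu_t$. Write also $\mu=\mathbb W(d\omega)\mu^\omega(dy)$.

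By (4), κ is carried by $S\times\mathbb R$ and does not charge evanescent sets. Doléans' theorem gives $\kappa=\mathbb W(d\omega)\,d\Xi_t\,\kappa_t(dy)$, where Ξ is predictable, increasing and integrable, and the $\kappa_t$ are probabilities.

With $\partial=\partial_y$, define a càdlàg process in $H^{-3}(\mathbb R)$ by $\rho_{0-}=\delta_{y_0}$ and
$$d\rho_t=\big(\tfrac12\partial^2\nu_t[|z|^2]-\partial\nu_t[c]\big)dt+\tfrac12\partial^2\kappa_t\,d\Xi_t+\big(\nu_t[b]-\partial\nu_t[z]\big)\cdot dB_t .$$
The stochastic integral is a true martingale, because the squared norm of its integrand is at most $Cm_t\int(1+|z|^2)d\nu_t$. The product rule and (2) give
$$\mathbb E\big[\zeta_T\langle\mu^\omega-\rho_T,\psi\rangle\big]=\mathbb E\int_0^T\dot\zeta_t\,\langle\nu_t[1]-\rho_t,\psi\rangle\,dt .$$
Take $\zeta=\chi(t)\exp(\mathrm i\vartheta_k+\frac12\int_0^t|e_k|^2)$, first with $\chi=1$ and then with χ arbitrary. This yields $\rho_T=\mu^\omega$, and $\rho_t=\nu_t[1]$ almost everywhere. Taking limits, every $\rho_t$ and $\rho_{t-}$ is a positive measure of mass at most $m_t$.

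### Step 2. A clock that bounds the coefficients

Put
$$\Theta_t=\Xi_t+t+\int_0^t\!\!\int(1+|y|+|c|+|z|^2)\,d\nu_{t'}\,dt',\qquad \bar s=\Theta_T,\qquad t(s)=T\wedge\inf\{t:\Theta_t>s\}.$$
Then $\mathbb E\bar s<\infty$, and $t(\cdot)$ is a 1-Lipschitz time change. From now on, ν and κ inside $ds$-integrals stand for $\nu_{t(s)}$ and $\kappa_{t(s)}$.

On $[0,\bar s]$ let $\tau=t'(s)$, and define $\ell\ge0$ by
$$\ell+\tau+\tau\int(1+|y|+|c|+|z|^2)\,d\nu=1.\tag{7}$$
The map $t(\cdot)$ sends $\tau\,ds$ to $dt$ and $\ell\,ds$ to $d\Xi$. On an extension of the space, $dB_{t(s)}=\sqrt\tau\,d\beta_s$ for a Brownian motion β.

Let $\hat\rho_s$ be $\rho_{t(s)}$, with each jump filled in linearly over $[\Theta_{t-},\Theta_t]$. It is a positive measure of mass at most $m_{t(s)}$, and it equals $\nu[1]$ for $\tau\,ds$-almost every $s$. For $M\ge2$ let
$$s_M=\bar s\wedge M\wedge\inf\{s:m_{t(s)}\ge M\}.$$
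Almost surely $s_M=\bar s$ for large $M$. So we can fix $M$ such that
$$m_*:=\mathbb E\int_0^{s_M}\tau\int\theta z^i\,d\nu\,ds>0 .$$
Constants $C$ below may depend on $M$ and $y_*$. They do not depend on the parameters $n,\varepsilon,\lambda$ introduced next.

### Step 3. Smoothing and an energy inequality

Let $n\ge M$ and $\delta=n^{-3}$, and work on $[0,s_n]$. Let $j=j_s$ be the convolution of $n/(\pi\cosh nx)$ with the centred Gaussian law of variance $\delta s$. Then
$$0<j\le n,\qquad|j'|\le nj,\qquad\int|x|\,j\,dx\le C/n,\qquad\partial_sj=\tfrac\delta2j''.$$
Define
$$p=j*\hat\rho+\delta,\qquad q=\ell\,(j*\kappa)/p,\qquad\Pi^0(x,du)=j(x-y)\,\nu(du).$$
Let Π be $\Pi^0$ plus a mass δ at a dummy point where $z,b,c,\theta$ all vanish. For a signed kernel Γ write $\Gamma[\phi](x)=\int\phi(u)\,\Gamma(x,du)$. Where $\tau>0$ we have $\Pi[1]=p$ and $\Pi[\theta]=0$.

Put
$$\mathcal D(\Gamma)=\Gamma[1]\,\Gamma[|z|^2]-|\Gamma[z]|^2=\tfrac12\iint|z-z'|^2\,\Gamma(x,du)\Gamma(x,du').$$
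This quantity is unchanged when $z$ is translated. Centre $z$ at its Π-mean and use $\Pi[\theta]=0$, $|\theta|\le1$ and the Cauchy–Schwarz inequality. For real $v,w$ this gives
$$\mathcal D\big((v+w\theta)\Pi\big)\ge(v^2-|vw|-w^2)\,\mathcal D(\Pi),\qquad|\Pi[\theta z]|^2\le\mathcal D(\Pi).\tag{8}$$

We consider equations of the form
$$dg=\Big(\tfrac12\partial^2\big(\delta g+Q+\tau\Gamma[|z|^2]\big)-\tau\,\partial\Gamma[c]\Big)ds+\sqrt\tau\,\big(\Gamma[b]-\partial\Gamma[z]\big)\cdot d\beta,\tag{9}$$
where $\Gamma[1]=g$ on $\{\tau>0\}$. By Steps 1 and 2, $p-\delta$ solves (9) with $\Gamma=\Pi^0$ and $Q=qp$.

For $\lambda\ge1$ let $K(x)=e^{-\lambda|x|}/(2\lambda)$ and $\|g\|_\lambda^2=\langle g,K*g\rangle$. This is an equivalent norm on $H^{-1}$. We write $\|\cdot\|$ for the $L^2$ norm. Since $K''=\lambda^2K-\delta_0$, the Itô drift of $\|g\|_\lambda^2$ under (9) is at most
$$\begin{aligned}&-\delta\big(\|g\|^2-\lambda^2\|g\|_\lambda^2\big)-\langle Q,g\rangle-\tau\int\mathcal D(\Gamma)\,dx\\&\qquad+\lambda^2\big\langle Q+\tau\Gamma[|z|^2],K*g\big\rangle+\tau\|\Gamma[b]\|_\lambda^2+\tau I(\Gamma).\end{aligned}\tag{10}$$
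Here we have dropped $-\lambda^2\tau\|\Gamma[z]\|^2_\lambda$. The first term of (10) is nonpositive. The last is given, since $K'$ is odd, by
$$\begin{aligned}I(\Gamma)&=2\langle\Gamma[c],K'*g\rangle-2\langle\Gamma[b],K'*\Gamma[z]\rangle\\&=\iint K'(x-x')\,(c-c'-b\cdot z'+b'\cdot z)\,\Gamma(x,du)\Gamma(x',du')\,dx\,dx'.\end{aligned}$$

Apply (10) to $p-\delta$ with $\lambda=1$. On $[0,s_M]$ the second line of (10) is at most $C$, by (7) and the mass bound. The initial norm is also bounded. Since $\mathcal D(\Pi)=\mathcal D(\Pi^0)+\delta\,\Pi^0[|z|^2]$, we obtain
$$\mathbb E\int_0^{s_M}\tau\int\mathcal D(\Pi)\,dx\,ds\le C.\tag{11}$$
Now $\int\mathcal D(\Pi^0)dx=\frac12\iint|z-z'|^2(j*j)(y-y')\,d\nu\,d\nu$, and $(j*j)(0)\to\infty$ uniformly in $s$. Letting $n\to\infty$ in (11) gives
$$\mathbb E\int_0^{s_M}\tau\iint|z-z'|\,\mathbf 1_{y=y'}\,d\nu\,d\nu\,ds=0.\tag{12}$$

### Step 4. A nonlinear equation whose solution satisfies |g| ≤ p

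Fix $\varepsilon\in(0,\frac12]$ and $\Lambda>0$. We solve (9) with $g_0=0$, with the additional drift $-\Lambda\mathbf 1_{s\le s_M}\,g$, and with
$$Q=qg,\qquad\Gamma=\Gamma_g:=\big(v+\varepsilon(1-|v|)^+\theta\big)\Pi,\qquad v=g/p .$$
After $s_n$ we keep only the heat term. In this step, constants $C_n$ may depend on $n$.

*Existence.* By (7) and the bounds on $j$, the functions
$$q,\qquad\tau\Pi[|z|^2]/p,\qquad\tau\Pi[c]/p,\qquad\sqrt\tau\,\Pi[z]/p,\qquad\sqrt\tau\,\Pi[b]/p$$
and their $x$-derivatives are bounded by $C_n$. The same holds with a factor θ inside the brackets. So the drift is Lipschitz from $L^2$ to $H^{-2}$, the noise coefficient is Lipschitz from $L^2$ to $H^{-1}$, and both are bounded at $g=0$.

Let $\Delta=g_1-g_2$. Then $\Gamma_{g_1}-\Gamma_{g_2}=(v+w\theta)\Pi$ with $v=\Delta/p$ and $|w|\le|v|/2$. By (8), $\mathcal D$ of this difference is nonnegative. Convolution with $K$ and with $K'$ has $L^2$ operator norm at most $\lambda^{-2}$ and $\lambda^{-1}$ respectively. Hence (10), applied to the difference, is at most
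$$-\delta\|\Delta\|^2+\delta\lambda^2\|\Delta\|_\lambda^2+C_n\lambda\|\Delta\|\,\|\Delta\|_\lambda+C_n\lambda^{-1}\|\Delta\|^2 .$$
For a large $\lambda=\lambda(n)$, used only in this step, this is at most $-\frac\delta2\|\Delta\|^2+C_n\|\Delta\|_\lambda^2$.

The equation is thus Lipschitz, strongly monotone and coercive in the triple $L^2\subset H^{-1}\subset H^{-2}$. By the Krylov–Rozovskii theorem [KR] it has a unique solution, and $\mathbb E\int_0^n\|g\|^2ds<\infty$.

*Regularity.* The translate $g(\cdot+h)$ solves the equation with translated coefficients. Translation changes the drift and the noise coefficient by at most $C_n|h|(1+\|g\|)$, in $H^{-2}$ and $H^{-1}$ respectively. Strong monotonicity, Young's inequality and Gronwall's lemma give $\mathbb E\int_0^n\|g(\cdot+h)-g\|^2ds=O(h^2)$.

So $g$ is square-integrable with values in $H^1$, and the equation holds in the triple $H^1\subset L^2\subset H^{-1}$. In particular $g$ is continuous in $L^2$.

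*The bound.* Now let $\Delta=g-p$. On $\{\Delta>0\}$ the nonlinear term $(1-|v|)^+$ vanishes, and so does its $x$-derivative almost everywhere. Apply Itô's formula [P] to $\|\Delta^+\|^2$, approximating $(x^+)^2$ by $C^2$ functions.

In the drift, the coefficient of $|\partial\Delta|^2\mathbf 1_{\Delta>0}$ is
$$-\delta-q-\tau\,\mathcal D(\Pi)/p^2\le-\delta .$$
The damping term is nonpositive, because $g>0$ on this set. The other terms are at most $C_n(|\Delta||\partial\Delta|+\Delta^2)\mathbf 1_{\Delta>0}$. Gronwall's lemma gives $\Delta^+=0$. The same argument applies to $-g-p$. Therefore
$$|v|\le1,\qquad|\Gamma_g|\le\Pi .$$

### Step 5. The ratio v is small where z is randomised

Now take λ independent of $n$, and $\Lambda=\lambda^4$. We bound (10) for $g$ on $[0,s_M]$, together with the damping term $-2\Lambda\|g\|^2_\lambda$.

* The first two terms of (10) are nonpositive.
* By (8), $\mathcal D(\Gamma_g)\ge(\frac12v^2-\frac32\varepsilon^2)\mathcal D(\Pi)$.
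* By (7), $Q+\tau\Gamma_g[|z|^2]$ has $L^1$ norm at most 1. Also $\|K*g\|_\infty\le(2\lambda)^{-1/2}\|g\|_\lambda$. So the fourth term plus the damping is at most $\lambda^2(2\lambda)^{-1/2}\|g\|_\lambda-2\lambda^4\|g\|_\lambda^2\le1/\lambda$.
* The fifth term is at most $C/\lambda$.

For the last term we use incentive compatibility. Since $c=b\cdot z-H$ ν-almost everywhere,
$$c-c'-b\cdot z'+b'\cdot z=H(y',z')-H(y,z)+(b+b')\cdot(z-z').$$
This is at most $C(|y-y'|+|z-z'|)$ in absolute value. Pairs involving the dummy point contribute at most $2\delta/\lambda$ to $\tau I$. By (7) and dominated convergence,
$$\limsup_n\mathbb E\int_0^{s_M}\tau I(\Gamma_g)\,ds\le C\,\mathbb E\int_0^{s_M}\tau\iint\big(|y-y'|+|z-z'|\big)e^{-\lambda|y-y'|}\,d\nu\,d\nu\,ds .$$
By (12), the right side tends to 0 as $\lambda\to\infty$.

Fix $\lambda=\lambda(\varepsilon)$ large enough. Since $g_0=0$, integrating these bounds and using (11) gives
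$$\limsup_n\mathbb E\int_0^{s_M}\tau\int v^2\,\mathcal D(\Pi)\,dx\,ds\le C\varepsilon^2.\tag{13}$$

### Step 6. The limit contradicts rigidity

Let $D_s=e^{\Lambda(s\wedge s_M-M)}\in[e^{-\Lambda M},1]$. Multiplying $g$ by $D$ removes the damping. Define functions $v_n,w_n$ of the state by requiring, for all bounded Borel Φ,
$$\int\Phi\,v_n\,d\nu=\mathbb E\int_0^{s_n}D\tau\int\Phi\;(j*v)(y)\,\nu_{t(s)}(du)\,ds,$$
and the same identity for $w_n$ with $1-|v|$ in place of $v$. Then $w_n\ge0$ and $|v_n|+w_n\le1$.

Define $\gamma_\kappa^n$ likewise, with $\ell\kappa$ in place of $\tau\nu$. Define $\gamma^n_\mu$ by
$$\int\Phi\,\gamma_\mu^n\,d\mu=\mathbb E\Big[\mathbf 1_{s_n=\bar s}\,D_{s_n}\int\Phi\;(j*v)_{s_n}\,d\mu^\omega\Big].$$
Both are bounded by 1.

Apply the product rule to $D_s\,\zeta_{t(s)}\langle g_s,\psi\rangle$ on $[0,s_n]$ and take expectations. The result is (6) for $(v_n+\varepsilon\theta w_n,\gamma_\kappa^n,\gamma_\mu^n)$, up to three errors:

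* The heat term and the dummy mass contribute $O(\delta n^2)$.
* Replacing $x$ by $y$ in $\psi,\psi',\psi''$ costs $O((1+\mathbb E\bar s)/n)$, by (7).
* Early stopping costs $O\big(\mathbb E[(1+\sup_tm_t)\mathbf 1_{s_n<\bar s}]\big)$.

All three tend to 0. Along a subsequence, the weak-* limits therefore form a perturbation, with $\gamma=v_\infty+\varepsilon\theta w_\infty$.

Rigidity gives $\gamma=0$. Conditioning on the state gives $v_\infty=0$, and hence $\theta w_\infty=0$. Consequently
$$\mathbb E\int_0^{s_M}\tau\int(1-|v|)\,\Pi[|\theta z^i|]\,dx\,ds\le e^{\Lambda M}\int|\theta z^i|\,w_n\,d\nu\longrightarrow0.\tag{14}$$

For every $n$ we have $m_*=\mathbb E\int_0^{s_M}\tau\int\Pi[\theta z^i]\,dx\,ds$. The region $|x|>y_*+1$ contributes $O(1/n)$. On the remaining region write $1=|v|+(1-|v|)$. Using (14), then (8), Cauchy–Schwarz and (13), we find along the subsequence
$$m_*\le\limsup_n\mathbb E\int_0^{s_M}\tau\int_{|x|\le y_*+1}|v|\,\mathcal D(\Pi)^{1/2}\,dx\,ds\le C\varepsilon .$$
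Since ε is arbitrary and $m_*>0$, this is a contradiction. Proposition 6 is proved. ∎

## 4. Proof of Theorem 1

Take the maximiser of Lemma 5 and realise it by Lemma 4. By Proposition 6, $z$ is a function of the state. It remains to show the same for $a$, since the agent may be indifferent between several actions.

Replace κ by the measure (3) of the realised process. Because $z=\bar z$, Itô's formula shows that the point is still feasible. It has the same value, so it is still rigid.

Let θ be any Borel function with $|\theta|\le1$ and $\bar\theta=0$. Since $c=b\cdot z-H$, and $z$ and $H$ are functions of the state,
$$\overline{\theta\,L\varphi}=\overline{\theta b}\cdot(\nabla\varphi+z\,\varphi_y).$$
On the realised space solve
$$dQ_t=(1-|Q_t|)^+\,\overline{\theta b}\cdot dW_t,\qquad Q_0=0 .$$
The coefficient is Lipschitz and vanishes at $\pm1$, so $|Q_t|<1$ for all $t$.

Itô's formula for $Q_t\varphi(t,B,Y_t)$ gives a perturbation. Its components $\gamma_\kappa$ and $\gamma_\mu$ are obtained by weighting (3) and the terminal law by $Q$, and
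$$\gamma=\mathbb E[Q_t\mid\text{state}]+\theta\;\mathbb E[1-|Q_t|\mid\text{state}].$$
Rigidity gives $\gamma=0$. Conditioning on the state kills the first term, and the factor multiplying θ is positive. So $\theta=0$. The conditional law of $a$ given the state is therefore a Dirac mass.

Define $(Z_t,\alpha_t)$ by evaluating $(z,a)$ at $(t,B,Y_{t-})$. Let $\mathbb P$ have density $\mathcal E(-\int b\cdot dW)_T$ with respect to the realised measure. Then $B$ is a $\mathbb P$-Brownian motion, the realised measure is $\mathbb P^\alpha$, and (1) holds with $h=H$.

By Lemma 3, $(Y_T,\alpha)$ is admissible. Its payoff is the maximum of the linear programme, which bounds the payoff of every admissible contract. ∎

## 5. Proof of Theorem 2

A manager can cull, rest or restock. Let $A=\{-\frac1{10},0,\frac15\}$ and
$$b=a,\qquad k=0,\qquad f=-|a|,\qquad r(-\tfrac1{10})=1.4,\quad r(0)=0,\quad r(\tfrac15)=1.5 .$$
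Let $G=-y^2$ on $[0,1]$ and $G=-\infty$ elsewhere, and let $R\in(0,1)$.

Culling is optimal for the agent exactly when $z\le-1$, and restocking exactly when $z\ge1$. Also $H\ge0$ and $H(\pm1)=0$.

### The value function

Put $\Phi(p)=\max(1.4+p/10,\;1.5+p/5)$. The two branches cross at $p=-1$. Let $V$ solve
$$V_t+\tfrac12V_{yy}+\Phi(V_y)=0\ \text{ on }[0,T)\times(0,1),\qquad V=-y^2\ \text{ if }t=T\text{ or }y\in\{0,1\}.$$
Since Φ is Lipschitz, standard parabolic theory [LSU] gives a unique solution in $\bigcap_{q<\infty}W^{2,1}_q$. It lies in $C^{1,2}([0,T)\times[0,1])$, and $V_y$ is Hölder continuous on the closed rectangle.

The function $-y^2$ is a strict subsolution. The functions $y-2y^2$ and $-y^2+(T-t)/2$ are supersolutions. Hence
$$-y^2\le V\le\min\big(y-2y^2,\;-y^2+(T-t)/2\big).$$
Comparing $V$ with its translates in $t$ and in $y$, and using these bounds on the boundary, gives $-\frac12\le V_t\le0$ and $-3\le V_y\le1$. Therefore
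$$\tfrac12V_{yy}\le\tfrac12-\Phi(-3)=-0.6 .$$

The time difference quotients of $V$ solve heat equations with uniformly bounded drifts. By interior $W^{2,1}_q$ estimates, $V_t$ solves such an equation too, and $V_{ty}$ is continuous. The strong maximum principle gives $V_t<0$ in the interior, since otherwise $-y^2$ would be a solution near $T$.

The barriers also give $V_y(t,0)\ge0$ and $V_y(t,1)\le-2$. By the implicit function theorem, the equation $V_y(t,\phi(t))=-1$ defines a $C^1$ curve $\phi:[0,T)\to(0,1)$. The function $V(0,\cdot)$ has a unique maximiser $y^*$ on $[R,1]$, and $y^*\in(0,1)$.

### Optimal contracts solve a Tanaka equation

Consider an admissible contract with $J>-\infty$. Then $Y\le1$, because effort is costly. Also $Y\ge0$, because $Y$ is a $\mathbb P$-supermartingale with $Y_T\ge 0$. Itô's formula gives
$$V(0,y_0)-J\ge\mathbb E^\alpha\Big[\int_0^T\Delta_t\,dt+0.6\,[N]_T\Big],\qquad\Delta=-V_t-r(\alpha)-|\alpha|V_y-\tfrac12Z^2V_{yy},$$
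with equality if $N=0$. If $\alpha=0$, then $\Delta\ge-V_t\ge0$. If $\alpha\ne0$, then $|Z|\ge1$ and
$$\Delta=\big(\Phi(V_y)-r(\alpha)-|\alpha|V_y\big)+\tfrac12(Z^2-1)|V_{yy}|\ge0 .$$
So $J\le V(0,y^*)$.

Classical contracts approach this bound. Start from $y^*$. On the intervals $(t_i,t_{i+1}]$ of a grid, use $Z=\operatorname{sgn}(\phi(t_i)-Y_{t_i})$, with $\operatorname{sgn}0=1$, and the corresponding nonzero action. Once $Y$ hits $\{0,1\}$, use $Z=\alpha=0$. Then $N=0$ and
$$0\le\Delta_t\le|V_y(t,Y_t)-V_y(t_i,Y_{t_i})| .$$
The loss tends to 0 with the mesh.

An optimal contract must therefore have $y_0=y^*$, $N=0$ and $\Delta=0$. Until $Y$ leaves $(0,1)$, this forces $\alpha\neq0$ and $|Z|=1$. So $Y$ is a $\mathbb P$-Brownian motion up to that time, and it spends no time on the curve φ. It follows that
$$dY_t=\operatorname{sgn}(\phi(t)-Y_t)\,dB_t\quad\text{until }Y\text{ leaves }(0,1).\tag{15}$$

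### Equation (15) has no solution adapted to B

Tanaka's symmetry argument does not apply directly, because the threshold moves. We use an approximate symmetry.

For a Brownian path $w$ started at $y^*$, let $\mathcal I(w)=\int\sigma\,dw$. Here $\sigma_t=\operatorname{sgn}(\phi(t)-w_t)$ before $w$ leaves $(0,1)$, and $\sigma_t=1$ afterwards. Then $\mathcal I(w)$ is a Brownian motion.

Choose $t_1\in(0,T)$, $\delta>0$ and $L\ge1$ such that on $[0,t_1]$ the curve φ is $L$-Lipschitz with values in $[2\delta,1-2\delta]$, and $Lt_1\le\delta/4$.

Suppose (15) has a solution adapted to $B$. Continue it after the exit time with the increments of $B$. This gives a Borel map $F$ such that $w=F(\mathcal I(w))$ almost surely on $[0,t_1]$.

For small $\eta>0$ and $u\in\eta^2\mathbb N\cap[t_1/3,2t_1/3]$, let $E_u$ be the event that:

* $w$ stays in $(0,1)$ on $[0,u]$, and $|w_u-\phi(u)|\le\eta$;
* $|w_s-w_u|<\delta$ for $s\in[u,t_1]$;
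* $|w_s-w_u|>2\eta+L(s-u)$ for $s\in[u+\eta^2,t_1]$.

The first condition has probability at least $\eta/C$, by positivity of the killed heat kernel. The other two are independent of it, and together they also have probability at least $\eta/C$. Indeed, with probability at least $1/C$ the increment stays smaller than δ on $[u,u+\eta^2]$ and ends in $[4\eta,5\eta]$. A Brownian motion with drift $-L$, started at a height of order η, then stays in $(0,\delta/2)$ for a time $t_1$ with probability at least $\eta/C$.

On $E_u$ the path stays in $(0,1)$. For $s\ge u+\eta^2$ we have $|w_s-\phi(s)|>\eta$, and $w_s-\phi(s)$ has the sign of $w_s-w_u$. Hence the events $E_u$ are disjoint. Their number is of order $\eta^{-2}$, so their union has probability at least $1/C$.

Each $E_u$ is invariant under the reflection $w_s\mapsto2w_u-w_s$ for $s\ge u$. Let $\mathcal T_\eta$ act by this reflection on $E_u$, and as the identity outside the union. It preserves the law of $w$.

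On $E_u$, after time $u+\eta^2$, the reflection reverses both σ and $dw$. So $\mathcal I(\mathcal T_\eta w)$ and $\mathcal I(w)$ have the same increments outside one interval of length $\eta^2$. Both are Brownian motions, so their uniform distance tends to 0 in probability.

Lusin's theorem, applied to $F$, now gives $\mathcal T_\eta w-w\to0$ in probability. But on $\bigcup_uE_u$ we have $|(\mathcal T_\eta w-w)(t_1)|\ge2Lt_1/3$. This contradiction proves Theorem 2. ∎

Every optimal contract in this example has $N=0$. It uses no lotteries, yet its payment is not a function of the output path.

## 6. The renewable resource model

In [KLM] the stock $X$ is a functional of $B$, for instance a logistic diffusion. The harvest rate lies in $[-\underline M,\overline M]$, and the revenue rate $\pi_t=p(X_t)X_t$ lies in $[0,P]$. The agent has exponential utility with risk aversion γ. The regulator receives the tax minus a cost $F(X_T)$, which we assume only to be square-integrable. In our notation,
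$$b=-a/\sigma,\quad k=\gamma(\pi a-a^2/2),\quad f=r=0,\quad\xi=-e^{\gamma\cdot\text{tax}},\quad G=\gamma^{-1}\log(-y)-F(X_T),$$
with $G=-\infty$ for $y\ge0$.

If the tax is capped, so that the harvester has limited liability, then (A2) holds. Theorem 1 gives an optimal regulation. Without a cap there are no wealth effects, and a standard argument (compare [HM, HT]) gives a classical optimum.

**Proposition 7.** *The regulator's problem of [KLM] has an optimal tax in their admissible class.*

*Proof.* Let $a_t(z)$ be the projection of $\pi_t+z$ onto $[-\underline M,\overline M]$, and put
$$u_t(z)=\pi_ta_t(z)-\tfrac12a_t(z)^2-\tfrac12\gamma\sigma^2z^2 .$$
By [KLM, §§3 and 4.1], the problem is, up to a constant, to maximise $\mathbb E^{a(Z)}[\int_0^Tu_t(Z_t)dt-F(X_T)]$ over sensitivities $Z$.

Consider the driver $\max_z\{u_t(z)-a_t(z)q/\sigma\}$. It is Lipschitz in $q$. The maximum is attained at some $|z|\le P+\underline M+\overline M$, because $a_t$ is constant on each side of that interval.

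Solve the BSDE with this driver and terminal value $-F(X_T)$. By the comparison theorem, a measurable maximiser $Z$ along the solution is optimal. It is bounded, so the associated tax has all exponential moments and is admissible. ∎
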